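\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\cH}{\mathcal H}
\newcommand{\uq}{U_q(\mathfrak q_n)}
\newcommand{\ugl}{U_q(\mathfrak{gl}_n)}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}

\title{Global bases for the quantum queer superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the crystal bases of polynomial representations of the quantum queer superalgebra $\uq$ do not lift to global bases. Among the irreducible modules whose highest weight has fewer than $n$ parts, only the trivial and the vector representation have a global basis. The obstruction does not depend on the choice of a bar involution or of an integral form. We also show what remains true for other lattices: tensor space has a bar involution and a canonical basis, and the Hecke--Clifford algebra has a Kazhdan--Lusztig basis.
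\end{abstract}

\maketitle

\section{Introduction}
A crystal basis of an integrable module over a quantized enveloping algebra is a basis at $q=0$. Kashiwara proved that it lifts to a basis of the module itself, the global basis, which is fixed by a bar involution and spans an integral form \cite{Kas91}. For tensor powers of the vector representation of $\ugl$, the global basis is a parabolic Kazhdan--Lusztig basis of the Hecke algebra \cite{FKK98}.

The queer Lie superalgebra $\mathfrak q_n$ is a super analog of $\mathfrak{gl}_n$ whose polynomial representations are indexed by strict partitions. Olshanski constructed its quantization $\uq$ and a Schur duality with the Hecke--Clifford algebra \cite{Ols92}. The highest weight theory was developed in \cite{GJKK10}. Grantcharov, Jung, Kang, Kashiwara and Kim then proved that all polynomial representations have crystal bases \cite{GJKKK15}, and they described these crystals by tableaux \cite{GJKKK14}. Integral forms and natural bases of the associated Schur superalgebras were studied in \cite{DW18}, \cite{DGLW24}.

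The second half of Kashiwara's theory is missing from this picture. As far as we know, it has not been decided whether the crystal bases of \cite{GJKKK15} lift to global bases. The canonical bases which enter the character formulas for $\mathfrak q_n$ in \cite{Bru04} belong to a quantum group of type $B_\infty$ and do not bear on this question. In the present paper we show that the answer is negative.

More explicitly, $\uq$ is generated by $\ugl$ and one odd element $k$. A crystal lattice $L$ of a module is stable under Kashiwara's operators and under three odd operators built from $k$, $e_1$ and $f_1$. For any bar involution fixing the generators and any integral form, a global basis would be a basis of $L$ in which $e_1$, $f_1$ and $k$ have matrices over $\C[q+q^{-1}]$. Our main result, Theorem \ref{thm:main}, states that no such basis exists if the module has a weight $\mu$ with
\begin{align}\label{eq:intro}
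  \mu_1\ge 2,\qquad \mu_2=0.
\end{align}
If $\mu_1=2$, then this remains true after any rescaling of the weight spaces by powers of $q$, so that upper global bases are excluded as well. Condition \eqref{eq:intro} holds for the tensor powers $V^{\ot r}$ of the vector representation with $n,r\ge 2$. It also holds for every irreducible module $V(\lambda)$ with $|\lambda|\ge 2$ and fewer than $n$ parts, see Corollary \ref{cor:irred}. Highest weights with exactly $n$ parts are not covered by our argument.

The obstruction is caused by the lattice, and not by the lack of a bar involution. We construct a bar involution on the Hecke--Clifford algebra and a compatible involution $\psi$ on $V^{\ot r}$ which commutes with $e_i$, $f_i$ and $k$. In Theorem \ref{thm:canonical} we show that $\psi$ is unitriangular on explicit rescalings of the standard tensors. This yields a canonical basis of $V^{\ot r}$ and a Kazhdan--Lusztig basis of the Hecke--Clifford algebra. The triangularity is governed by a length function of type $B$, as it is for the tensor spaces of Bao and Wang \cite{BW18}, although the algebras are different. We do not construct canonical bases of the irreducible modules. Proposition \ref{prop:cells} shows that the usual route to them, through cell ideals, is not available.

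The paper is organized as follows. Section \ref{sec:tensor} fixes conventions and collects the identities on tensor space which we need. Section \ref{sec:global} contains the proof of the main result. In Section \ref{sec:bar} we construct the bar involution and the canonical basis, and we discuss their relation to crystals and to ideals.

\section{Tensor space and the Hecke--Clifford algebra}\label{sec:tensor}
\subsection{Preliminaries}
Let $n\ge 2$. We write $\cA=\Z[q,q^{-1}]$, $\cO=\C[[q]]$, and
\begin{align*}
 \vep=q^{-1}-q,\qquad [m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad [m]_{q^2}=\frac{q^{2m}-q^{-2m}}{q^2-q^{-2}}.
\end{align*}
We follow the conventions of \cite{GJKKK15}. The superalgebra $\uq$ over $\C((q))$ is generated by the elements $e_i$, $f_i$, $q^{\pm k_j}$ of $\ugl$ and by the odd element $k=k_{\bar 1}$. The coproduct satisfies
\begin{align*}
 \Delta(e_i)&=e_i\ot q^{k_{i+1}-k_i}+1\ot e_i,\qquad
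 \Delta(f_i)=f_i\ot 1+q^{k_i-k_{i+1}}\ot f_i,\\
 \Delta(k)&=k\ot q^{k_1}+q^{-k_1}\ot k.
\end{align*}
The vector representation $V$ has a basis $v_{\pm1},\dots,v_{\pm n}$, where $v_{j}$ is even and $v_{-j}$ is odd for $j>0$. The vectors $v_1,\dots,v_n$ span the vector representation $V_0$ of $\ugl$, and so do $v_{-1},\dots,v_{-n}$. The element $k$ interchanges $v_1$ and $v_{-1}$ and kills all other basis vectors.

For a word $a=(a_1,\dots,a_r)$ in the letters $\pm1,\dots,\pm n$ set $M_a=v_{a_1}\ot\dots\ot v_{a_r}$ and $|a|=(|a_1|,\dots,|a_r|)$. Let $L_j(p)$ and $R_j(p)$ denote the number of letters $\pm j$ of $a$ strictly to the left and to the right of position $p$, respectively. Let $\gamma_p$ be the operator which changes the sign of $a_p$ and multiplies by $(-1)^{\#\{p'<p\,|\,a_{p'}<0\}}$. The operators $\gamma_p$ anticommute and have square $1$. The coproduct gives
\begin{align}
 e_iM_a&=\sum_{|a_p|=i+1} q^{R_{i+1}(p)-R_i(p)}M_{a(p,i)},\label{eq:e}\\
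 f_iM_a&=\sum_{|a_p|=i} q^{L_i(p)-L_{i+1}(p)}M_{a(p,i+1)},\label{eq:f}\\
 kM_a&=\sum_{|a_p|=1}q^{R_1(p)-L_1(p)}\gamma_pM_a,\label{eq:k}
\end{align}
where $a(p,j)$ is obtained from $a$ by replacing $|a_p|$ with $j$ and keeping the sign. These formulas define the action over $\cA$.

A \emph{polynomial module} is a finite direct sum of direct summands of tensor powers of $V$, up to change of parity. The irreducible polynomial modules are the highest weight modules $V(\lambda)$, where $\lambda$ is a strict partition with at most $n$ parts \cite{GJKK10}, \cite{GJKKK15}. All weights of a polynomial module have nonnegative entries.

\subsection{Identities in rank two}
The following lemma is all that Section \ref{sec:global} uses about the module structure.

\begin{lem}\label{lem:identities}
Let $M$ be a polynomial module, let $\mu$ be a weight of $M$, and set $m=\mu_1$. Then $k^2=[m]_{q^2}$ on $M_\mu$. If $\mu_2=0$, then one also has
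\begin{align}\label{eq:identities}
 e_1f_1=[m],\qquad e_1kf_1=[m-1]\,k\qquad\mbox{on $M_\mu$.}
\end{align}
\end{lem}
\begin{proof}
It suffices to consider $M=V^{\ot r}$. Let $a$ be a word of weight $\mu$, and let $p_1<\dots<p_m$ be the positions of its letters $\pm1$. Then $R_1(p_j)-L_1(p_j)=m+1-2j$. As the operators $\gamma_p$ anticommute, \eqref{eq:k} gives $k^2=\sum_jq^{2(m+1-2j)}=[m]_{q^2}$.

Assume that $\mu_2=0$. If $f_1$ changes the letter in position $p_j$ and $e_1$ changes it back, then together they contribute the factor $q^{2j-m-1}$. Summation over $j$ proves the first identity in \eqref{eq:identities}. If $k$ is applied in between, then it acts in a position $p_l$ with $l\neq j$. Compared with its coefficient in $kM_a$, the term $\gamma_{p_l}M_a$ acquires a further factor $q$ if $j<l$, and $q^{-1}$ if $j>l$. Hence its coefficient is multiplied by
\begin{align*}
 \sum_{j<l}q^{2j-m}+\sum_{j>l}q^{2j-m-2}=\sum_{j=1}^{m-1}q^{2j-m}=[m-1].
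\end{align*}
This factor does not depend on $l$, which proves the second identity.
\end{proof}

\subsection{The Hecke--Clifford action}\label{sec:HC}
Let $\cH_r$ be the Hecke algebra of $S_r$ over $\cA$. Its generators $T_1,\dots,T_{r-1}$ satisfy the braid relations and $(T_i-q^{-1})(T_i+q)=0$, so that $T_i^{-1}=T_i-\vep$. The Hecke--Clifford algebra $\HC_r$ is generated by $\cH_r$ and anticommuting elements $c_1,\dots,c_r$ subject to
\begin{align}\label{eq:HC}
 c_p^2=1,\qquad T_ic_i=c_{i+1}T_i,\qquad T_ic_p=c_pT_i\quad\mbox{for $p\neq i,i+1$.}
\end{align}
These relations imply
\begin{align}\label{eq:HC2}
\begin{aligned}
 T_ic_{i+1}&=c_iT_i+\vep(c_{i+1}-c_i),\\
 T_ic_{i+1}c_i&=-c_{i+1}c_iT_i+\vep(c_{i+1}c_i-1).
\end{aligned}
\end{align}
For $I=\{p_1<\dots<p_s\}$ set $c_I=c_{p_s}\cdots c_{p_1}$. The elements $c_IT_w$ form an $\cA$-basis of $\HC_r$. This is shown in \cite{JN99} with $c_p^2=-1$, and the two versions differ by a rescaling of the $c_p$.

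From now on in this subsection, tensor space is taken over $\cA$. The algebra $\cH_r$ acts on $V_0^{\ot r}$ and commutes with $\ugl$ \cite{Jim86}. For a word $b$ with positive letters, the action is given by
\begin{align}\label{eq:Jimbo}
 T_iM_b=\begin{cases}M_{s_ib}&\mbox{if $b_i<b_{i+1}$,}\\
 q^{-1}M_b&\mbox{if $b_i=b_{i+1}$,}\\
 M_{s_ib}+\vep M_b&\mbox{if $b_i>b_{i+1}$.}\end{cases}
\end{align}
We identify $V^{\ot r}$ with $\HC_r\ot_{\cH_r}V_0^{\ot r}$ by setting $M_a=c_I\ot M_{|a|}$ for $I=\{p\,|\,a_p<0\}$. Then $\gamma_p$ becomes right multiplication by $c_p$ on the Clifford factor.

Let $x_\mu$ denote the tensor of the weakly increasing positive word of weight $\mu$, and let $S_\mu\subseteq S_r$ be the stabilizer of this word. The $\HC_r$-module $V^{\ot r}_\mu$ is generated by $x_\mu$, with defining relations
\begin{align}\label{eq:induced}
 (T_i-q^{-1})x_\mu=0\qquad\mbox{for all $s_i\in S_\mu$.}
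\end{align}
The next lemma is the elementary part of Olshanski's duality \cite{Ols92}. We include the proof to fix signs. Set $\xi_m=\sum_{p=1}^mq^{m+1-2p}c_p$.

\begin{lem}\label{lem:commute}
The operators $e_i$, $f_i$ and $k$ are $\HC_r$-linear, and $kx_\mu=\xi_{\mu_1}x_\mu$.
\end{lem}
\begin{proof}
By \eqref{eq:e} and \eqref{eq:f}, the operators $e_i$ and $f_i$ are induced from $V_0^{\ot r}$. Set $m=\mu_1$. If $T_ix=q^{-1}x$, then \eqref{eq:HC} and \eqref{eq:HC2} give
\begin{align}\label{eq:eigen}
 T_i(c_i+q^{-2}c_{i+1})x=q^{-1}(c_i+q^{-2}c_{i+1})x.
\end{align}
Hence $\xi_mx_\mu$ satisfies \eqref{eq:induced}, and there is an $\HC_r$-linear map $\kappa$ with $\kappa(x_\mu)=\xi_mx_\mu$.

Every positive word $b$ of weight $\mu$ arises from the increasing word by successive interchanges of strictly increasing adjacent letters. Thus $M_b=T_dx_\mu$ for the corresponding permutation $d$. In this process a letter $1$ only moves to the right. By \eqref{eq:HC} one obtains $T_dc_p=c_{d(p)}T_d$ for $p\le m$, and therefore
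\begin{align*}
 \kappa(c_IM_b)=c_I\sum_{p=1}^mq^{m+1-2p}c_{d(p)}M_b.
\end{align*}
By \eqref{eq:k} the right hand side is $k(c_IM_b)$.
\end{proof}

\section{Global bases}\label{sec:global}
\subsection{Crystal lattices}
Let $M$ be a polynomial module over $\C((q))$. The even Kashiwara operators $\tilde e_i$, $\tilde f_i$ are the usual ones for lower crystal bases of $\ugl$. The odd Kashiwara operators of \cite{GJKKK15} are
\begin{align}\label{eq:odd}
\begin{aligned}
 \tilde k_{\bar1}&=q^{k_1-1}k,\\
 \tilde e_{\bar1}&=-(e_1k-q\,ke_1)\,q^{k_1-1},\\
 \tilde f_{\bar1}&=-(kf_1-q\,f_1k)\,q^{k_2-1}.
\end{aligned}
\end{align}
A \emph{crystal lattice} of $M$ is a free $\cO$-submodule $L=\bigoplus_\mu L_\mu$ which spans $M$ and is stable under all even and odd Kashiwara operators. A crystal basis in the sense of \cite{GJKKK15} consists of a crystal lattice and further data on $L/qL$, which we will not need.

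\begin{defi}\label{def:global}
Let $L$ be a crystal lattice of $M$, and let $B$ be an $\cO$-basis of $L$ consisting of weight vectors. Consider the matrices with respect to $B$ of the restrictions of $e_1$, $f_1$ and $k$ to the weight spaces of $M$.
\begin{enumerate}
\item The basis $B$ is called \emph{global} if all these matrices have entries in $\C[q+q^{-1}]$.
\item The basis $B$ is called \emph{weakly global} if each of these matrices $X$ has entries in $\C[q,q^{-1}]$ and satisfies $X(q)=q^{d}X(q^{-1})$ for some $d=d(X)\in\Z$.
\end{enumerate}
\end{defi}

\begin{rema}\label{rem:Kashiwara}
The conditions in Definition \ref{def:global} are deliberately weak. A lower global basis in the sense of \cite{Kas91} is a basis of the crystal lattice with two further properties. It spans a $\C[q,q^{-1}]$-form which is stable under the generators, and it is fixed by an involution which commutes with the generators and inverts $q$. For any choice of these data, such a basis is global in our sense.

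An upper global basis \cite{Kas93} spans a lattice of the form $\bigoplus_\mu q^{n(\mu)}L_\mu$. After rescaling it is weakly global. The same holds if the involution commutes with the generators only up to monomials in $q$ and the $q^{\pm k_j}$.
\end{rema}

\subsection{Nonexistence of global bases}
We are now ready to prove the main result.

\begin{thm}\label{thm:main}
Let $M$ be a polynomial module with a weight $\mu$ such that $\mu_1\ge2$ and $\mu_2=0$.
\begin{enumerate}
\item No crystal lattice of $M$ has a global basis.
\item If $\mu_1=2$, then no crystal lattice of $M$ has a weakly global basis.
\end{enumerate}
\end{thm}
\begin{proof}
Set $m=\mu_1$ and $\nu=\mu-\alpha_1$, so that $(\nu_1,\nu_2)=(m-1,1)$. Let $B$ be a basis of a crystal lattice $L$ as in Definition \ref{def:global}. Let $F$, $E$, $K$, $K'$ be the matrices of
\begin{align*}
 f_1:M_\mu\to M_\nu,\qquad e_1:M_\nu\to M_\mu,\qquad k|_{M_\mu},\qquad k|_{M_\nu},
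\end{align*}
respectively. Lemma \ref{lem:identities} gives
\begin{align}\label{eq:matrices}
 EF=[m],\qquad EK'F=[m-1]K,\qquad K^2=[m]_{q^2},\qquad K'^2=[m-1]_{q^2}.
\end{align}

\noindent{\bf Step 1.} We claim that $K'$ preserves neither the image of $F$ nor the kernel of $E$. By \eqref{eq:matrices} the map $F$ is injective and $E$ is surjective. If the claim fails, then there is a matrix $\kappa$ over $\C((q))$ with $K'F=F\kappa$ or with $EK'=\kappa E$. In both cases \eqref{eq:matrices} implies
\begin{align*}
 \kappa^2=[m-1]_{q^2},\qquad [m]\,\kappa=[m-1]K.
\end{align*}
Hence $[m]^2[m-1]_{q^2}=[m-1]^2[m]_{q^2}$. At $q=1$ this reads $m^2(m-1)=(m-1)^2m$, which is false for $m\ge2$.

\noindent{\bf Step 2.} As $\mu_2=0$, the operator $e_1$ vanishes on $M_\mu$. Hence $\tilde f_1=f_1$ on $M_\mu$, and $F$ has entries in $\cO$. Moreover, by \eqref{eq:odd} the matrix of $\tilde f_{\bar1}$ on $M_\mu$ is $-q^{-1}(K'F-qFK)$. Therefore
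\begin{align}\label{eq:fbar}
 K'F-qFK\quad\mbox{has entries in $q\cO$.}
\end{align}

\noindent{\bf Step 3.} We claim that it is impossible for both $F$ and $K'$ to have entries in $\C[q+q^{-1}]$. Assume that they do. As $\cO\cap\C[q+q^{-1}]=\C$, the matrix $F$ is constant. Choose a constant matrix $P$ whose kernel is the image of $F$. By \eqref{eq:fbar} the entries of
\begin{align*}
 PK'F=P(K'F-qFK)
\end{align*}
lie in $q\cO\cap\C[q+q^{-1}]=0$. Hence $K'$ preserves the image of $F$, contrary to Step 1. This proves (1).

\noindent{\bf Step 4.} Assume now that $m=2$ and that $B$ is weakly global. The integers $d(X)$ are additive for nonzero products. Hence \eqref{eq:matrices} gives $d(K')=0$ and $d(E)=-d(F)$. As $\nu_1=1$, the matrix of $\tilde k_{\bar1}$ on $M_\nu$ is $K'$. So $K'$ has entries in $\cO\cap\C[q+q^{-1}]$ and is constant.

Every $u\in M_\nu$ can be written as $u=u_0+f_1u_1$ with $e_1u_0=0$ and $u_1\in M_\mu$. Then $e_1u=[2]u_1=[2]\tilde e_1u$, and so $qE$ has entries in $\cO$. Thus $F$ and $qE$ are nonzero matrices over $\C[q]$. With $d=d(F)$ one has $d(qE)=2-d$, and it follows that $0\le d\le2$.

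If $d=0$, then Step 3 gives a contradiction. If $d=1$, then $F$ is $1+q$ times a constant matrix. Then $EF$ vanishes at $q=-1$, which contradicts $EF=[2]$.

If $d=2$, then $E=q^{-1}E_0$ for a constant matrix $E_0$. By \eqref{eq:odd} the matrix of $\tilde e_{\bar1}$ on $M_\nu$ is $-(EK'-qKE)$, and its entries lie in $\cO$. For a constant vector $u$ with $E_0u=0$ this implies that $q^{-1}E_0K'u$ has entries in $\cO$. As $E_0K'u$ is constant, it vanishes. Hence $K'$ preserves the kernel of $E$, contrary to Step 1. This proves (2).
\end{proof}

Let $l(\lambda)$ denote the number of parts of a strict partition $\lambda$.

\begin{cor}\label{cor:irred}
Assume that $l(\lambda)<n$. Then $V(\lambda)$ has a crystal lattice with a global basis if and only if $|\lambda|\le1$. If $|\lambda|\ge2$ and $l(\lambda)\le n-2$, then no crystal lattice of $V(\lambda)$ has a weakly global basis. The same conclusions for $|\lambda|\ge2$ hold for every polynomial module containing $V(\lambda)$.
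\end{cor}
\begin{proof}
The standard bases of the trivial module and of $V$ are global. If $|\lambda|\ge2$, then $\lambda_1\ge2$ because $\lambda$ is strict. The set of weights of $V(\lambda)$ is invariant under $S_n$ and contains the root strings between its elements. If $l(\lambda)<n$, then it contains $(\lambda_1,0,\lambda_2,\lambda_3,\dots)$. If $l(\lambda)\le n-2$, then it also contains $(2,0,\lambda_1-2,\lambda_2,\lambda_3,\dots)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{rema}\label{rem:standard}
The $\cO$-span of the standard tensors $M_a$ is a crystal lattice of $V^{\ot r}$ \cite{GJKKK15}. For $r\ge2$, Theorem \ref{thm:main} applies with $\mu=(r,0,\dots,0)$. So there is no involution inverting $q$ and commuting with $e_1$, $f_1$ and $k$ which is unitriangular over $\cA$ on the standard tensors. Otherwise \cite[Lemma 24.2.1]{Lus94} would produce a global basis. In the next section the standard tensors will therefore have to be rescaled.
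\end{rema}

\section{The bar involution for tensor space}\label{sec:bar}
In this section we work over $\cA$. A map is called antilinear if it is $\Z$-linear and inverts $q$.

\subsection{Existence of the bar involution}
The assignment $T_i\mapsto T_i^{-1}$, $c_p\mapsto c_p$ does not respect \eqref{eq:HC}. However, $\HC_r$ is already generated by $\cH_r$ and $c_1$, and it is possible to fix this one Clifford generator.

\begin{prop}\label{prop:barHC}
There is a unique antilinear ring automorphism $h\mapsto\overline h$ of $\HC_r$ with $\overline{T_i}=T_i^{-1}$ and $\overline{c_1}=c_1$. It is an involution.
\end{prop}
\begin{proof}
The rule $\sigma(T_i)=T_{r-i}^{-1}$, $\sigma(c_p)=c_{r+1-p}$ preserves the defining relations. For example, $T_ic_i=c_{i+1}T_i$ is mapped to $T_j^{-1}c_{j+1}=c_jT_j^{-1}$ with $j=r-i$. Hence $\sigma$ is an antilinear automorphism.

Let $w_0\in S_r$ be the longest element and define $\overline h=T_{w_0}^{-1}\sigma(h)T_{w_0}$. Then $\overline{T_i}=T_i^{-1}$. One has $T_{w_0}=T_{r-1}\cdots T_1T_{w'}$, where $w'$ is the longest element in $\langle s_2,\dots,s_{r-1}\rangle$. By \eqref{eq:HC} this gives $T_{w_0}c_1=c_rT_{w_0}$, and hence $\overline{c_1}=c_1$. The remaining statements hold because $c_1$ and the $T_i$ generate $\HC_r$.
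\end{proof}

The element $T_i-q^{-1}$ is bar invariant. By \eqref{eq:induced} we can therefore define an antilinear involution $\psi$ of $V^{\ot r}$ by
\begin{align*}
 \psi(hx_\mu)=\overline h\,x_\mu\qquad\mbox{for all $h\in\HC_r$ and all weights $\mu$.}
\end{align*}

\begin{prop}\label{prop:psi}
The involution $\psi$ commutes with $e_i$, $f_i$ and $k$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:commute} it suffices to show that $\psi$ fixes $e_ix_\mu$, $f_ix_\mu$ and $kx_\mu$. Let $W'\cong S_{m-1}$ be a standard parabolic subgroup of a standard parabolic subgroup $W\cong S_m$ of $S_r$. Let $D$ be the set of minimal representatives for $W/W'$. Assume that $\psi(y)=y$ and that $T_jy=q^{-1}y$ for all $s_j\in W'$. Then
\begin{align}\label{eq:sum}
 \sum_{d\in D}q^{m-1-\ell(d)}T_dy=\frac{1}{[m-1]!}\sum_{w\in W}q^{\binom m2-\ell(w)}T_w\,y.
\end{align}
The sum over $W$ is the Kazhdan--Lusztig element of the longest word of $W$. It is bar invariant, and hence $\psi$ fixes \eqref{eq:sum}.

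By \eqref{eq:e} and \eqref{eq:f}, the vectors $e_ix_\mu$ and $f_ix_\mu$ are zero or of the form \eqref{eq:sum}, with $y=x_{\mu+\alpha_i}$ and $y=x_{\mu-\alpha_i}$, respectively. For $p\le m=\mu_1$ one has $c_px_\mu=q^{p-1}T_{p-1}\cdots T_1c_1x_\mu$. Hence
\begin{align*}
 kx_\mu=\sum_{p=1}^mq^{m-p}T_{p-1}\cdots T_1\,c_1x_\mu,
\end{align*}
which is zero or of the form \eqref{eq:sum} with $y=c_1x_\mu$.
\end{proof}

\subsection{The canonical basis}
The Weyl group of type $B_r$ acts on words. The generator $s_0$ changes the sign of the first letter, and $s_i$ interchanges the letters in positions $i$ and $i+1$. Define
\begin{align*}
 \ell(a)&=\#\{p<p'\,|\,a_p>a_{p'}\}+\#\{p\le p'\,|\,a_p+a_{p'}<0\},\\
 \delta(a)&=\#\{p<p'\,|\,|a_p|=|a_{p'}|,\ a_{p'}<0\},
\end{align*}
and set $m_a=q^{-\delta(a)}M_a$.

The number $\ell(a)$ counts the positive roots of type $B_r$ which are negative on $a$. It is the length of the shortest element which moves the increasing positive word to $a$. In particular, a simple reflection changes $\ell$ by at most $1$, and the reflection in a positive root which is negative on $a$ decreases $\ell(a)$. Let $\cF_l$ be the $\cA$-span of the $m_a$ with $\ell(a)\le l$.

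\begin{lem}\label{lem:filtration}
Set $g_0=c_1$ and $g_i=T_i$ for $i\ge1$. Then $g_i\cF_l\subseteq\cF_{l+1}$. If $\ell(s_ia)>\ell(a)$, then $g_im_a\in\pm m_{s_ia}+\cF_{\ell(a)}$.
\end{lem}
\begin{proof}
For $i=0$ one has $c_1M_a=\pm M_{s_0a}$ and $\delta(s_0a)=\delta(a)$.

Let $i\ge1$. We only display the letters in positions $i$ and $i+1$, as $T_i$ commutes with all other Clifford generators. For distinct $j,h>0$ let $\chi$ be $1$ if $j>h$ and $0$ otherwise. Equations \eqref{eq:HC}, \eqref{eq:HC2} and \eqref{eq:Jimbo} give
\begin{align*}
 T_iM_{j,h}&=M_{h,j}+\vep\chi M_{j,h},\\
 T_iM_{-j,h}&=M_{h,-j}+\vep\chi M_{j,-h},\\
 T_iM_{j,-h}&=M_{-h,j}+\vep M_{j,-h}-\vep(1-\chi)M_{-j,h},\\
 T_iM_{-j,-h}&=-M_{-h,-j}+\vep(1-\chi)M_{-j,-h}-\vep M_{j,h}.
\end{align*}
For letters of equal absolute value one obtains
\begin{align*}
 T_iM_{j,j}&=q^{-1}M_{j,j},& T_iM_{-j,j}&=q^{-1}M_{j,-j},\\
 T_iM_{j,-j}&=qM_{-j,j}+\vep M_{j,-j},& T_iM_{-j,-j}&=-qM_{-j,-j}-\vep M_{j,j}.
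\end{align*}
Apart from $a$ and $s_ia$, the only word which occurs in $T_iM_a$ is the word $a'$ obtained by changing the signs of both letters. It occurs only if $a_i+a_{i+1}<0$. In this case $a'$ arises from $s_ia$ by the reflection in a positive root which is negative on $s_ia$. Hence $\ell(a')<\ell(s_ia)\le\ell(a)+1$, and the first statement follows.

Assume now that $a_i<a_{i+1}$. If $|a_i|\neq|a_{i+1}|$, then $M_{s_ia}$ has coefficient $\pm1$ and $\delta(s_ia)=\delta(a)$. If $(a_i,a_{i+1})=(-j,j)$, then the coefficient is $q^{-1}$ and $\delta(s_ia)=\delta(a)+1$. This proves the second statement.
\end{proof}

\begin{thm}\label{thm:canonical}
For every word $a$ one has $\psi(m_a)\in m_a+\cF_{\ell(a)-1}$. Consequently, there is a unique element
\begin{align*}
 b_a\in m_a+\sum_{\ell(a')<\ell(a)}q\Z[q]\,m_{a'}
\end{align*}
with $\psi(b_a)=b_a$. The elements $b_a$ form an $\cA$-basis of $V^{\ot r}$. In this basis $e_i$, $f_i$ and $k$ have matrices over $\Z[q+q^{-1}]$.
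\end{thm}
\begin{proof}
We use induction on $l=\ell(a)$. If $l=0$, then $m_a=x_\mu$ for some $\mu$. Otherwise write $a=s_ia'$ with $\ell(a')=l-1$. By Lemma \ref{lem:filtration} one has $m_a=\pm g_im_{a'}+u$ with $u\in\cF_{l-1}$.

The induction hypothesis gives $\psi(u)\in\cF_{l-1}$ and $\psi(m_{a'})\in m_{a'}+\cF_{l-2}$. Moreover, $\overline{g_i}-g_i$ is a scalar. Using Lemma \ref{lem:filtration} once more, one obtains
\begin{align*}
 \psi(m_a)\equiv\pm\overline{g_i}\,\psi(m_{a'})\equiv\pm g_im_{a'}\equiv m_a\pmod{\cF_{l-1}}.
\end{align*}
Existence and uniqueness of $b_a$ now follow from \cite[Lemma 24.2.1]{Lus94}. The last statement follows from Proposition \ref{prop:psi}.
\end{proof}

For $n=r$ the weight space of weight $(1,\dots,1)$ is the regular representation of $\HC_r$, and $\delta$ vanishes on its words. This gives the following analog of \cite[Theorem 1.1]{KL79}.

\begin{cor}\label{cor:KL}
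For every $I\subseteq\{1,\dots,r\}$ and $w\in S_r$ there is a unique bar invariant element
\begin{align*}
 C_{I,w}\in c_IT_w+\sum_{J,u}q\Z[q]\,c_JT_u.
\end{align*}
These elements form an $\cA$-basis of $\HC_r$. The elements $C_{\emptyset,w}$ form the Kazhdan--Lusztig basis of $\cH_r$.
\end{cor}
\begin{proof}
Existence follows from Theorem \ref{thm:canonical}. The difference of two such elements is bar invariant and has coefficients in $q\Z[q]$. By triangularity, its coefficients of maximal length are bar invariant, and so the difference is zero. The last statement follows from uniqueness.
\end{proof}

\begin{eg}
Let $r=2$ and $T=T_1$. The basis of Corollary \ref{cor:KL} consists of
\begin{gather*}
 1,\qquad T+q,\qquad c_1,\qquad c_1T+qc_1,\qquad c_2T+qc_1,\qquad c_2c_1T-q,\\
 c_2+qc_1T-qc_2T,\qquad c_2c_1-qc_2c_1T-qT.
\end{gather*}
For instance, the seventh element equals $(T+q)c_1(T-q^{-1})+c_1$, which is visibly bar invariant.
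\end{eg}

\subsection{The even Kashiwara operators}
The next proposition shows that the odd Kashiwara operators cannot be left out of Theorem \ref{thm:main}.

\begin{prop}\label{prop:even}
The module $V^{\ot r}$ has a $\psi$-invariant $\cA$-basis which is a lower global basis for the action of $\ugl$. In this basis $k$ has a matrix over $\Z[q+q^{-1}]$.
\end{prop}
\begin{proof}
For $I=\{p_1<\dots<p_s\}$ define the bar invariant element
\begin{align*}
 Y_I=Y_{p_1}\cdots Y_{p_s},\qquad\mbox{where }Y_p=(T_{p-1}+q)\cdots(T_1+q)c_1.
\end{align*}
Set $\|I\|=\sum_{p\in I}p$ and $\mathcal G_l=\bigoplus_{\|J\|\le l}c_J\cH_r$. By \eqref{eq:HC} and \eqref{eq:HC2}, left multiplication by $c_1$ or $T_i$ maps $\mathcal G_l$ into $\mathcal G_{l+1}$. Moreover, $T_{p-1}\cdots T_1c_1=c_pT_{p-1}\cdots T_1$, and $T_{p-1}\cdots T_1$ commutes with $c_{p'}$ for $p'>p$. Hence $Y_I\in c_Ih_I+\mathcal G_{\|I\|-1}$ for an invertible element $h_I\in\cH_r$.

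It follows that the $Y_I$ form a basis of $\HC_r$ as a right $\cH_r$-module. Therefore $V^{\ot r}=\bigoplus_IY_I\ot V_0^{\ot r}$ as a $\ugl$-module. The elements $b_a$ for positive words $a$ form the lower global basis of $V_0^{\ot r}$ \cite{FKK98}. The elements $Y_Ib_a$ thus have the desired properties, by Proposition \ref{prop:psi}.
\end{proof}

\subsection{Ideals}
For $\ugl$ one can pass from tensor space to irreducible modules, because the cell ideals of $\cH_r$ are spanned by Kazhdan--Lusztig elements. This fails for $\HC_r$, however the Kazhdan--Lusztig basis of $\cH_r$ is extended. In this subsection we extend scalars to $\Q(q)$.

\begin{prop}\label{prop:cells}
Let $r\ge3$, and let $B$ be any basis of $\HC_r$ which contains the Kazhdan--Lusztig basis of $\cH_r$. Then the two-sided ideal $J$ generated by $C_{\emptyset,w_0}$ is not spanned by a subset of $B$.
\end{prop}
\begin{proof}
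Let $\pi_+,\pi_-\in\cH_r$ be the idempotents with $T_i\pi_+=q^{-1}\pi_+$ and $T_i\pi_-=-q\pi_-$ for all $i$. They are defined over the local ring $R$ of $\Q[q]$ at $q=1$, and $J$ is generated by $\pi_+$.

We first show that $\pi_-\in J$. Over $R$, the even part of $\pi_-\HC_r\pi_-$ is a direct summand of a free module. At $q=1$ one has $\pi_-c_I\pi_-=0$ for $|I|\ge2$, because conjugation by a transposition of two elements of $I$ changes the sign of $c_I$. Hence this summand is spanned by $\pi_-$. For $z=c_1\cdots c_r$ the element $\pi_-z\pi_+z\pi_-\in J$ is therefore a multiple of $\pi_-$. At $q=1$ the element $z$ anticommutes with all transpositions, so this multiple specializes to $\pm\pi_-$. In particular, it is nonzero.

Next we show that $J\neq\HC_r$. By \eqref{eq:eigen}, the odd element $\omega=\xi_r\pi_+$ lies in $\pi_+\HC_r\pi_+$, and $\omega^2=[r]_{q^2}\pi_+$. Right multiplication by $\omega$ thus maps the even part of $\HC_r\pi_+$ onto its odd part. Hence $J$ is the sum of the spaces $c_I\pi_+\HC_r$ with $|I|$ even, and
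\begin{align*}
 \dim J\le2^{r-1}\cdot2^r<2^r\,r!=\dim\HC_r.
\end{align*}

All Kazhdan--Lusztig elements $C_{\emptyset,w}$ with $w\neq1$ annihilate $\pi_-$. So $1$ occurs in the expansion of $\pi_-$ in the basis $B$. If $J$ were spanned by a subset of $B$, then $\pi_-\in J$ would imply $1\in J$, which is a contradiction.
\end{proof}

\end{document}
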